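# The Largest Zeeman Shift near Level Crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-level Born-Oppenheimer problem with a circular conical intersection. Rotational symmetry is not assumed, so trimers are included. We prove that the largest Zeeman shift per unit field is of order $1/\ln M$, where $M$ is the nuclear mass, and so exceeds every negative power of $M$. In the isotropic case we find the sharp constant, and show that every Zeeman exponent between $0$ and $1/6$ occurs. We also evaluate the molecular Landé factor of Gordon and Avron in closed form.

**Introduction.** In Born-Oppenheimer theory the nuclei move on a single electronic energy surface. Vibrational levels then carry little electronic angular momentum, and their Zeeman shifts are small. A conical intersection mixes two surfaces and enhances the shifts.

Gordon and Avron [1,2] measured the enhancement by writing the shift as $M^{-\gamma}B$, with $M$ the nucleus to electron mass ratio. For an isotropic molecule, at energies much closer than $M^{-1/3}$ to the crossing, they found $\gamma=1/6$. The coefficient contains a universal function $g(m)$ of the azimuthal quantum number, which they estimated numerically. They left open the value of $\gamma$ for trimers, where the cone is circular but the surfaces have only threefold symmetry.

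We show that, for trimers as well as isotropic molecules, the largest shift has $\gamma=0$:
$$\max\frac{|\Delta E|}{B}\asymp\frac1{\ln M}.\tag1$$
The mechanism is the following. The upper cone supports long-lived states. One with quantum number $m$ has Zeeman slope $-1/(2m)$, and the narrowest has a width governed by $e^{-2Sm}$, where
$$S=\sqrt3-\ln(2+\sqrt3)\approx0.415.$$
Such a state becomes a level of the molecule once its width drops below the level spacing, which is a power of $M$. This happens at $m\sim\ln M$, at an energy of order $M^{-1/3}(\ln M)^{2/3}$ above the crossing.

The upper cone states go back to Slonczewski [3]. Their description by a first order system in momentum space, which we use, is in [4,5]. Fujiié, Lasser and Nédélec [5] located the resonances of the linear cone at fixed $m$ and energies away from the crossing. The $g$ factors of excited Jahn-Teller levels were computed numerically in [6], and the strong coupling ground state is analyzed in [7]. We know of no earlier form of (1), and of no earlier bound on the crossing anomaly without rotational symmetry.

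The model is that of [1], on $L^2(\mathbb R^2;\mathbb C^2)$:
$$H=-\frac1M\Delta_x+H_e(x)+B\sigma_3,\qquad H_e=w_0+w_1\sigma_1+w_2\sigma_2=x\cdot\sigma+O(|x|^2).\tag2$$
Here $x\cdot\sigma=x_1\sigma_1+x_2\sigma_2$, and the $w_j$ are real, smooth and polynomially bounded. The surfaces are $E_\pm=w_0\pm(w_1^2+w_2^2)^{1/2}$. We assume
$$E_+(x)>0\ \ (x\ne0),\qquad\liminf_{|x|\to\infty}E_->0,\qquad\|\nabla H_e\|\le C(1+|E_-|).$$
The stable linear plus quadratic Jahn-Teller model of a trimer is an example. Fix $E_0>0$ so small that $\{E_-\le2E_0\}$ is compact and contains no crossing but the origin. We call $H_e$ *isotropic* if $H_e=Q_0(|x|)+Q_1(|x|)\,x\cdot\sigma$ with $Q_1>0$, and $\nabla E_-\neq0$ wherever $E_-=0$, $x\ne0$.

A normalized eigenfunction $\psi$ has Zeeman slope $\mu=\langle\psi,\sigma_3\psi\rangle$. Write its energy as $E=M^{-1/3}e$, and let $e_+=\max(e,0)$. Let $\mu_b$ be the supremum of $|\mu|$ over all eigenfunctions with $E\le E_0$ and all fields $|B|\le M^{-b}$. Our results are these.

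**(A)** Let $\delta>0$. For large $M$, $|B|\le M^{-1/2}$ and $E\le E_0$,
$$|\mu|\le\frac{6S+\delta}{\ln M}.\tag3$$
If also $|e|\le\ln^3M$, then
$$|\mu|\le M^{-1/6+\delta}\exp\big[4S(e_+/3)^{3/2}\big].\tag4$$
In particular $\gamma\ge1/6$ in the energy range of [1], with no symmetry assumed.

**(B)** For every $b\ge1/2$, $\ \liminf_{M\to\infty}\mu_b\ln M\ge3S/(6b+4)$. With (3), this is the precise form of (1). The field may be smaller than any prescribed power of $1/M$.

**(C)** If $H_e$ is isotropic, $\mu_{1/2}\ln M\to6S$. Moreover, for each $\gamma\in(0,1/6)$ there are levels at $B=0$ with $|\mu|=M^{-\gamma+o(1)}$, and they saturate (4).

**(D)** For $m>0$,
$$g(m)=\frac{2\pi\,\Gamma(\frac23)}{6^{2/3}\,\Gamma(\frac13)^2}\;\frac{\Gamma(\frac m3+\frac16)}{\Gamma(\frac m3+\frac56)}.\tag5$$

**Tunneling out of the upper cone.** Put $\epsilon=M^{-1/3}$, $\xi=x/\epsilon$, $\rho=|\xi|$, $P=-i\nabla_\xi$ and $t=B/\epsilon$, so that $|t|\le\epsilon^{1/2}=M^{-1/6}$. Then
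$$K=H/\epsilon=P^2+W+t\sigma_3,\qquad W(\xi)=\epsilon^{-1}H_e(\epsilon\xi).$$
The limiting operator $K_0=P^2+\xi\cdot\sigma$ commutes with $J_3=\xi_1P_2-\xi_2P_1+\frac12\sigma_3$. We call the eigenspace $J_3=m$, with $m$ a half odd integer, channel $m$.

The Pauli algebra gives $[K_0,\sigma\cdot P]=i(1+2J_3\sigma_3)$. Hence, if $u$ is a Schwartz function in channel $m$, $e$ is real and $f=(K_0-e)u$,
$$\|u\|^2+2m\langle u,\sigma_3u\rangle=2\,\mathrm{Im}\langle f,\sigma\cdot P\,u\rangle.\tag6$$
This is the origin of the slope $-1/(2m)$.

Next we bound how well a channel can trap a state. Let
$$k_0=(|m|/2)^{1/3},\qquad e_m=3k_0^2,\qquad\Lambda=2+|m|+|e|.$$
Here $e_m$ is the energy of the circular orbit on the upper cone. Set $S_m(e)=S|m|$ if $e>e_m-1$, and $S_m(e)=0$ otherwise. We claim that, with absolute constants $C,N$,
$$\|u\|\le C\Lambda^Ne^{S_m(e)}\,\|f\|_{H^N}.\tag7$$

By time reversal we may take $m>0$. In polar momentum coordinates $(k,\vartheta)$ write
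$$\hat u=(4\pi k)^{-1/2}\begin{pmatrix}(v_1+v_2)\,e^{i(m-1/2)\vartheta}\\ i(v_2-v_1)\,e^{i(m+1/2)\vartheta}\end{pmatrix},$$
and similarly for $f$. This is unitary onto $L^2(dk;\mathbb C^2)$, and the equation becomes
$$\alpha v_1-v_2'=f_1,\quad v_1'-\beta v_2=f_2,\qquad\alpha=\frac mk+k^2-e,\quad\beta=\frac mk-k^2+e.\tag8$$
The function $\beta$ is decreasing, and $\alpha$ is convex with minimum $e_m-e$ at $k_0$. Let $\kappa=\Lambda^{-3}$, and let $k_*$ be the first point where $\min(\alpha,\beta)=\kappa$. Treating $k_*\le1$ and $k_*>1$ separately shows $m/k_*\le\Lambda$.

To the left of $k_*$, Eq. (8) gives $(\mathrm{Re}\,\bar v_1v_2)'\ge\kappa|v|^2-|v||f|$. Since $v(0)=0$,
$$\kappa\|v\|^2_{L^2(0,k_*)}\le|v(k_*)|^2+\|f\|\,\|v\|_{L^2(0,k_*)}.\tag9$$

To the right of $k_*$, put $\tilde\alpha=|\alpha|+\kappa$, $\tilde\beta=|\beta|+\kappa$ and $Q^2=\tilde\alpha|v_1|^2+\tilde\beta|v_2|^2$. Since $\alpha+\beta=2m/k>0$, we have $\tilde\alpha\beta+\tilde\beta\alpha=2(\alpha\beta)_++2\kappa m/k$. Therefore
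$$|Q'|\le\left[\sqrt{(\alpha\beta)_+}+\frac{\kappa m}{k(\tilde\alpha\tilde\beta)^{1/2}}+\frac{|\tilde\alpha'|}{\tilde\alpha}+\frac{|\tilde\beta'|}{\tilde\beta}\right]Q+(\tilde\alpha+\tilde\beta)^{1/2}|f|.$$
Because $\tilde\alpha\tilde\beta\ge\kappa m/k$, the second term in the bracket is at most $1/\Lambda$. It is $O(k^{-3})$ for $k\ge2\Lambda$, so its integral is bounded. The functions $\tilde\alpha,\tilde\beta$ have at most four monotone pieces and lie between $\kappa$ and $3\Lambda+k^2$. So the last two terms integrate over $[k_*,k]$ to $O(\ln(\Lambda+k))$.

Gronwall's inequality, applied inward from infinity, now gives for $k\ge k_*$
$$|v(k)|\le\frac{C\Lambda^N}{1+k}\,e^{\Phi(k)}\|f\|_{H^N},\qquad\Phi(k)=\int_k^\infty\sqrt{(\alpha\beta)_+}\,dk'.\tag{10}$$
By (9) and (10), it remains to show that $\Phi(k_*)\le S_m(e)+O(1)$.

Where $k\ge k_*$ and $0<\min(\alpha,\beta)\le\kappa$, we have $\alpha\beta\le2\kappa\Lambda$ and $k\le2\Lambda$. This set contributes $O(1)$. If $e<e_m-\kappa$, then $\beta<\kappa$ beyond $k_*$ and nothing else contributes.

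Otherwise $k_*\le k_0$. Both $\alpha$ and $\beta$ decrease on $[k_*,k_0]$, so $\Phi(k_*)=\Phi(k_0)+O(1)$. For $e_m-\kappa\le e\le e_m$, replacing $e$ by $e_m$ changes $(\alpha\beta)_+$ by $O(\kappa\Lambda)$, and so changes $\Phi(k_0)$ by $O(1)$. For $e\ge e_m$, substitute $y=k^3-ek$:
$$\Phi(k_0)=\int_{-m}^m\frac{\sqrt{m^2-y^2}}{2k(y,e)^3+y}\,dy.$$
Here $k(y,e)$ is the largest root, which increases with $e$. So the integral is largest at $e=e_m$. There, with $k=qk_0$,
$$\alpha=k_0^2\frac{(q-1)^2(q+2)}q,\qquad\beta=k_0^2\frac{(q+1)^2(2-q)}q,\tag{11}$$
$$\Phi(k_0)=\frac m2\int_1^2\Big(q-\frac1q\Big)\sqrt{4-q^2}\,dq=Sm.$$
This proves (7).

**The upper bound on the Zeeman shift.** Let $K\psi=e\psi$ and $\|\psi\|=1$. Let $\chi$ be a smooth decreasing cutoff, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. We use two standard multiplier identities, of the Rellich-Morawetz type. For a Hermitian matrix function $F$ and a radial weight $\omega$,
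$$\int\langle\nabla\psi,F\nabla\psi\rangle+\mathrm{Re}\langle\psi,F(W+t\sigma_3-e)\psi\rangle=\frac12\int\langle\psi,(\Delta F)\psi\rangle,\tag{12}$$
$$\int2\omega|\nabla\psi|^2+2\rho\omega'|\partial_\rho\psi|^2=\int\big\langle\psi,\big[\omega\,\xi\cdot\nabla W+\tfrac12\Delta(2\omega+\rho\omega')\big]\psi\big\rangle.\tag{13}$$
The second is the virial identity for the vector field $\omega\xi$.

Take $\omega=(a^2+\rho^2)^{-1/2}$ in (13), with $a\ge1$. The right side is bounded, by the assumption on $\nabla H_e$ and the bound on the energy. Also $\omega+\rho\omega'=a^2\omega^3$. This gives the first inequality below. The second, for $a\le1/\epsilon$, follows from it and from (12) with $F=\chi(\rho/a)$:
$$\int_{\rho\le a}|\nabla\psi|^2\le Ca,\qquad|e|\int_{\rho\le a}|\psi|^2\le Ca.\tag{14}$$

We first remove the region away from the crossing. Let $\zeta(x)$ be smooth, supported in $\{E_-<2E_0\}$ and equal to $1$ near $\{E_-\le3E_0/2\}$. By (12), with $F$ a cutoff to the forbidden region, $\psi$ has weight $O(1/M)$ where $\zeta\ne1$. Let $W_1,W_2$ be the coefficients of $\sigma_1,\sigma_2$ in $W$, and put
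$$T=\frac{W_1\sigma_2-W_2\sigma_1}{W_1^2+W_2^2},\qquad\text{so that}\quad[W,T]=2i\sigma_3.$$
On the support of $\zeta$ we have $\|T\|\le C/\rho$ and $\|\nabla T\|\le C/\rho^2$. The commutator of $K$ with $(1-\chi(\rho/a)^2)\zeta T$ has zero expectation. So for $1\le a\le\epsilon^{-2/3}$ and $u=\chi(\rho/a)\psi$,
$$|\mu-\langle u,\sigma_3u\rangle|\le C\int_{\rho\ge a}\rho^{-2}|\psi||\nabla\psi|+C\epsilon^{1/2}.\tag{15}$$

By (14) on dyadic shells, the integral is $O(a^{-3/2})$. Choosing $a=|e|^{1/2}$, and using $|e|\le C/\epsilon$, we get $|\mu|\le C|e|^{-1/2}$. This proves (3) for $|e|\ge\ln^3M$. From now on $|e|\le\ln^3M$.

Fix a small $\delta>0$, and put $R=\epsilon^{-\delta}$ and $\langle\rho\rangle=(1+\rho^2)^{1/2}$. With $n\ge1/\delta$, and a small $\eta>0$ to be chosen, let
$$\omega=\omega_0\,\chi(\epsilon\rho/\eta),\qquad\omega_0=\langle\rho\rangle^{\delta-3/2}\Big(\frac{1+\rho^2}{R^2+\rho^2}\Big)^n.$$
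Then $\rho\omega_0'\ge(\delta-\frac32)\omega_0$, and each derivative of $\omega_0$ costs a factor $C/\langle\rho\rangle$.

In (12) and (13), the terms where $\chi$ is differentiated are $O(\epsilon^{1/2-\delta})$ by (14). So are the terms without $\nabla\psi$ in the region $\rho\le\ln^4M$, where $\omega_0=O(\epsilon)$. On the rest of the support of $\omega$, the quantities
$$\|\xi\cdot\nabla W-W\|,\quad\|W-\xi\cdot\sigma\|,\quad|e|+1$$
are at most $C_0\eta\rho$ for large $M$, with $C_0$ independent of $\eta$. Adding (13) to (12) with $F=\omega$ therefore gives
$$2\delta\int\omega|\nabla\psi|^2\le4C_0\eta\int\omega\rho|\psi|^2+C\epsilon^{1/2-\delta}.$$
Eq. (12) with $F=\omega\,\xi\cdot\sigma/\langle\rho\rangle$ gives, for small $\eta$,
$$\frac12\int\omega\rho|\psi|^2\le\int\omega|\nabla\psi|^2+C\epsilon^{1/2-\delta}.$$
Choosing $\eta$ small compared with $\delta$ and combining the two,
$$\int_{R/2\le\rho\le\eta/\epsilon}\rho^{-3/2}\big(|\nabla\psi|^2+\rho|\psi|^2\big)\le C\epsilon^{1/2-\delta}.\tag{16}$$
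This is the size of a WKB wave on the lower cone, but no WKB form has been assumed.

Now take $a=R$, so $u=\chi(\rho/R)\psi$. By (15) and (16), with (14) for $\rho\ge\eta/\epsilon$,
$$\mu=\langle u,\sigma_3u\rangle+O(\epsilon^{1/2-\delta}).\tag{17}$$
Moreover,
$$f=(K_0-e)u=[P^2,\chi(\rho/R)]\psi-(W-\xi\cdot\sigma+t\sigma_3)u.$$
The first term is controlled by (16), and the second has a coefficient $O(\epsilon R^2+\epsilon^{1/2})$. By interior elliptic estimates each derivative costs only a power of $R$, and hence so does each factor of $J_3$. For any fixed $j$, then,
$$\|J_3^jf\|_{H^N}\le\epsilon^{1/4-C\delta},\qquad\|\nabla u\|\le\epsilon^{-C\delta},\tag{18}$$
with $C$ independent of $\delta$. Decompose $u=\sum u_m$ into channels and apply (7):
$$\sum_me^{-2S_m(e)}\|u_m\|^2\le M^{-1/6+C\delta}.\tag{19}$$

If $S_m(e)\ne0$, then $|m|<2((e+1)/3)^{3/2}$. So (17) and (19) give (4), after renaming $\delta$. Replacing $e+1$ by $e_+$ costs only $M^{o(1)}$ in the range where (4) is not trivial.

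Finally, (6), (17) and (18) give
$$\mu=-\sum_m\frac{\|u_m\|^2}{2m}+O(\epsilon^{1/4-C\delta}).$$
Fix $\theta>0$ and take $\delta\ll\theta$. By (19), the channels with $|m|\le(1-\theta)\ln M/(12S)$ have total weight at most $M^{-\theta/6+C\delta}$. The others contribute at most $6S/((1-\theta)\ln M)$. This proves (3), and completes (A).

**Levels with a logarithmic shift.** Fix $\lambda,\theta>0$ and an integer $n$, and let $m=\lambda\ln M+O(1)$. We construct a unit vector $\phi$ and a number $z(t)$, with real part $\tilde e(t)$, such that
$$(K-z)\phi=h+O(M^{-n}),\qquad\|h\|\le e^{-(S-\theta)m},\tag{20}$$
$$\tilde e=e_m+o(1),\qquad\frac{d\tilde e}{dt}=-\frac{1+o(1)}{2m}.\tag{21}$$
In addition, $\hat h$ is supported in $k\ge(2-\theta)k_0$, and $\|\rho^l\phi\|+\|\rho^lh\|\le m^{C_l}$ for every $l$.

Restrict (8), in channel $m+j$ with $j$ bounded, to $I=[\theta_1k_0,(2-\theta_1)k_0]$, where $\theta_1$ is small. Impose $v_1=0$ at both ends. This defines a self-adjoint operator $D_j$ with discrete spectrum. For $e=e_m+O(1)$, Eq. (11) shows that $\beta$ is positive and of order $k_0^2$ on $I$. So (8) is equivalent to
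$$Lv_1:=-(v_1'/\beta)'+\alpha v_1=f_1-(f_2/\beta)',\qquad v_2=(v_1'-f_2)/\beta.$$

The operator $L$ is a semiclassical single well, with parameter $1/m$, and its quadratic form decreases strictly with $e$. Put $k=k_0+sk_0^{-1/2}$ and $e=e_m+\nu/k_0$. By the harmonic approximation [8], the low eigenvalues of $k_0L$ converge to those of $-\frac14\partial_s^2+3s^2+j-\nu$. Hence the eigenvalues of $D_j$ within $O(1/k_0)$ of $e_m$ are simple and equal to
$$e_m+\frac{j+\sqrt3\,(l+\frac12)+o(1)}{k_0},\qquad l=0,1,\dots$$
Let $e^0$ and $v^0$ be the eigenvalue and eigenvector with $j=l=0$. Since $\sqrt3$ is irrational, $e^0$ is at distance at least $c/k_0$ from the rest of the spectrum of any fixed finite sum of the $D_j$.

Let $\alpha_0,\beta_0$ be the functions (11), and let $\varphi=(1-\theta_1)\big|\int_{k_0}^k\sqrt{\alpha_0\beta_0}\big|$. At $e=e^0$, Agmon's identity [8] reads
$$\int\frac{|(e^\varphi v_1)'|^2}\beta+\Big(\alpha-\frac{\varphi'^2}\beta\Big)|e^\varphi v_1|^2=\mathrm{Re}\int e^{2\varphi}\bar v_1Lv_1.$$
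Here $\alpha-\varphi'^2/\beta\ge\theta_1(k-k_0)^2-C/k_0$. This exceeds $1/k_0$ outside a region $|k-k_0|\le Ck_0^{-1/2}$, in which $\varphi$ is bounded.

Call a function *localized* if $\|e^\varphi\partial_k^lv\|_{L^2(I)}\le m^{C_l}$ for all $l$. The identity, together with (8) for higher derivatives, shows that $v^0$ is localized. With the spectral gap, it also shows that the reduced resolvent at $e^0$ preserves localized functions. So does multiplication by a matrix polynomial in $\xi$. Indeed, this acts as a differential operator in $k$, with coefficients polynomially bounded in $m$, and shifts the channel by a bounded amount.

Expand $W$ in its Taylor series. We can then solve the Rayleigh-Schrödinger equations in $\epsilon$ and $t$ to any finite order, as differential equations on $I$, starting from $(e^0,v^0)$. Only finitely many channels appear. All the vectors are localized, and all the coefficients of $z$ are bounded by powers of $m$.

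Cut the resulting sum off smoothly, within $\theta_1k_0$ of the ends of $I$, and normalize. This is $\phi$. Near the right end $\varphi\ge(S-O(\theta_1))m$, which gives $h$. Near the left end $\varphi\ge\frac12m\ln(1/\theta_1)$ for small $\theta_1$, so the error there can be made $O(M^{-n})$. The truncation errors are also $O(M^{-n})$ at high enough order. Lastly,
$$\frac{dz}{dt}=\langle v^0,\sigma_3v^0\rangle+O(\epsilon^{1/2}m^C),$$
and (6), applied to the cut off $v^0$, gives $\langle v^0,\sigma_3v^0\rangle=-1/(2m)+O(e^{-cm})$. This establishes (20) and (21).

To pass from $\phi$ to true eigenfunctions we move a parameter, an idea used by Hassell [9] for billiards. Let $t_0=M^{1/3-b}$. Suppose that for each $t\in[0,t_0]$ some eigenvalue of $K$ lies within $\tau$ of $\tilde e(t)$, and that at most $\mathcal N$ of the ordered eigenvalues ever do so. Then
$$m\tau\mathcal N=o(t_0)\quad\text{implies}\quad\mu_b\ge\frac{1-o(1)}{2m}.\tag{22}$$
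Indeed, the ordered eigenvalues $e_i(t)$ are Lipschitz, and almost everywhere their slopes are values of $\mu$. If $\mu_b\le(1-c)/(2m)$, each $e_i-\tilde e$ increases at a rate of at least $c/(3m)$. Each branch then stays in the window for a $t$ interval of length at most $6m\tau/c$. These intervals cannot cover $[0,t_0]$.

By (20) we may take $\tau=2e^{-(S-\theta)m}$, and the Weyl bound gives $\mathcal N\le CM$. The condition in (22) holds when $(S-\theta)\lambda>b+\frac23$. This proves (B).

For a trimer, $e^{2\pi iJ_3/3}$ is conserved. If $m\equiv\frac12\pmod3$, then $\phi$ and its time reverse lie in the two conjugate symmetry sectors. Suppose that, at $B=0$, the levels of one such sector near $\tilde e$ are separated by at least some fixed power of $1/M$. Then for large $\lambda$ and $n$, Eq. (20) puts $\phi$ within $1/M$ of a single eigenfunction. The corresponding doublet has the linear Zeeman splitting $(1+o(1))B/m$.

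**The isotropic crossing.** Now $m$ is conserved, and $\phi$ lies in channel $m$. For $0<s\le1$, the number of eigenvalues of $K$ in this channel within $s$ of $\tilde e$ is at most
$$C(s\,\epsilon^{-1/2}+\ln^3M).\tag{23}$$

To see this, write the radial part of $H$, with $r=|x|$, as
$$-\frac1M\partial_r^2+Q_0+rQ_1\sigma_1+\frac{m^2-m\sigma_3}{Mr^2}+B\sigma_3.$$
Bounding $\sigma_3$ by $\pm1$ brackets it between decoupled scalar operators. A Dirichlet condition at $r_0=\epsilon\ln^2M$ changes the count by at most two. The interval $r<r_0$ contributes $O(r_0\sqrt{Mr_0})=O(\ln^3M)$ levels. For $r>r_0$ the upper surface contributes none.

On the lower surface, with effective potential $V$, the Prüfer angle gives
$$\frac{\sqrt M}\pi\int_{r_0}^\infty\sqrt{(E-V)_+}\,dr+O(\ln M)$$
levels below $E$. The error is the variation of $\ln(E-V)$ on the set $E-V\ge1/M$. The main term has $E$ derivative $O(\sqrt M)$, since the turning points are simple. The centrifugal and field terms change it by $O(m^2)$. This gives (23).

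Let $\psi_i$ be an eigenfunction in channel $m$ with $|e_i-\tilde e|\le1$. By (9), (10) and (18), the Fourier transform of $\chi(\rho/R)\psi_i$ has norm at most $\epsilon^{1/4-C\delta}e^{C\theta m}$ on $k\ge(2-\theta)k_0$. Also, $h$ is smaller than any power of $1/M$ outside $\rho\le R$. Put $G=e^{-2Sm}$. For any $\nu>0$, a suitable choice of $\delta,\theta,n$ in (20) then gives
$$|e_i-\tilde e|^2\,|\langle\psi_i,\phi\rangle|^2\le M^\nu\epsilon^{1/2}G.$$
Sum over $i$ using (23). The spectral weight of $\phi$ farther than $\tau$ from $\tilde e$ is at most
$$o(1)+CM^\nu\Big(\frac G\tau+\frac{\epsilon^{1/2}G\ln^3M}{\tau^2}\Big).$$
This tends to zero for
$$\tau=M^{2\nu}\max\big(G,\ \epsilon^{1/4}G^{1/2}\big).$$

If $\lambda>1/(12S)$ and $\nu$ is small, $\tau$ is smaller than $t_0=\epsilon^{1/2}$ by a power of $M$. The slopes are bounded by one, so (23) gives $\mathcal N\le C\ln^3M$. Then (22), applied within the channel, yields $\liminf\mu_{1/2}\ln M\ge6S$. With (3), the limit is $6S$.

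Next take $B=0$ and $2S\lambda=\frac16-\gamma$, with $0<\gamma<\frac16$. Then $\tau=M^{2\nu}G$, and the window holds at most $CM^{\gamma+2\nu}$ levels. One of them has $|\langle\psi,\phi\rangle|^2\ge cM^{-\gamma-2\nu}$. Since $\phi$ is negligible outside $\rho\le R$, the function $u=\chi(\rho/R)\psi$ satisfies $\|u\|^2\ge cM^{-\gamma-2\nu}$.

We also have $\|\nabla u\|^2\le CR\|u\|^2+\|f\|\|u\|$. By (18), the right side of (6) is therefore $o(\|u\|^2)$ when $\nu$ and $\delta$ are small. So (17) gives $|\mu|\ge\|u\|^2/(3m)$. Here $e=e_m+o(1)$, and (4) gives the matching upper bound. This proves (C).

**The Landé factor.** Let $\Psi$ be the bounded solution of $K_0\Psi=0$ in channel $m>0$ found in [1]. With the angular factors normalized to one, its radial part is asymptotic to
$$\rho^{-3/4}\cos(\tfrac23\rho^{3/2}+\text{const})\begin{pmatrix}1\\-1\end{pmatrix}.$$
By definition, $g(m)=\int\langle\Psi,\sigma_3\Psi\rangle$.

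In momentum space $K_0$ is elliptic, so $\hat\Psi$ is the solution of (8), with $e=0$ and $f=0$, that is regular at $k=0$. Put $X=(v_2+v_1)/\sqrt2$, $Y=(v_2-v_1)/\sqrt2$ and $s=k^3/3$. Then
$$\frac{dX}{ds}=\frac m{3s}X-Y,\qquad\frac{dY}{ds}=X-\frac m{3s}Y,$$
which is solved by Bessel functions:
$$X=\sqrt{\pi s}\,J_{m/3-1/2}(s),\qquad Y=\sqrt{\pi s}\,J_{m/3+1/2}(s).\tag{24}$$

To fix the normalization, note that the local momentum of $\Psi$ is $\rho^{1/2}$. By stationary phase, $\chi(\rho/a)\Psi$ and $\chi(P^2/a)\Psi$ differ by $O(a^{-5/4})$ in $L^2$ as $a\to\infty$, while their norms are of order $a^{1/4}$. Equality of the norms requires $X^2+Y^2\to2$, as in (24). The same estimate shows that $g$ can be computed in momentum space. Since $d(XY)/ds=X^2-Y^2$,
$$g(m)=\int_0^\infty(X^2-Y^2)\,dk=\frac{2\pi}{3^{5/3}}\int_0^\infty s^{-2/3}J_{m/3-1/2}(s)\,J_{m/3+1/2}(s)\,ds.$$
The last integral is of Weber-Schafheitlin type [10], and equals
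$$\frac{\Gamma(\frac23)\,\Gamma(\frac m3+\frac16)}{2^{2/3}\,\Gamma(\frac13)\,\Gamma(\frac43)\,\Gamma(\frac m3+\frac56)}.$$
This is (5). For $m=\frac12,\frac32,\frac52$ it gives $0.962$, $0.544$, $0.398$, to be compared with the numerical estimates $0.961$, $0.543$, $0.396$ of [1]. For large $m$, $g$ decays as $m^{-2/3}$.

The Zeeman anomaly of a crossing therefore survives the loss of isotropy, but its largest size is logarithmic rather than a fractional power. For $M=10^4$ the threshold $\ln M/(12S)$ is close to $2$, so the results give trends for real molecules, not accurate numbers.

Several questions remain open. For trimers we have the order of the largest shift but not its constant. The lower bound at exactly zero field needs the level separation assumed above. Within $O(M^{-1/3})$ of the crossing energy we have shown only that $\gamma\ge1/6$ for trimers, and the true value may depend on the classical motion on the lower surface. Tilted and elliptic cones, for which (6) fails, are not covered.
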